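# The MOY relations for matrix factorizations by polynomial division

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yonezawa proved that the matrix factorizations of colored $\mathfrak{sl}_n$ webs satisfy the circle, associativity, digon and square relations of Murakami, Ohtsuki and Yamada. We give a short self-contained proof, with all gradings. Both digons and the circle follow from the freeness of the algebra that factors a monic polynomial. Both squares follow from one lemma about a quotient of that algebra.

## 1. The theorem

### Conventions

Fix $n\ge 1$. Rings are graded $\mathbb Q$-algebras, and variables have positive degree. A *factorization* of $w\in R$ is a graded free $R$-module with an additional $\mathbb Z/2$-grading and an odd operator $d$ of degree $n+1$ such that $d^2=w$. Infinite rank is allowed.

We write $\simeq$ for homotopy equivalence, $q^i$ for the degree shift $\{i\}$, and $\langle1\rangle$ for the parity shift. Multiplication by an element of $\mathbb N[q^{\pm1}]$ means the corresponding direct sum of shifts. Quantum integers $[m]$ and binomials ${m\brack k}$ are symmetric in $q\leftrightarrow q^{-1}$.

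For homogeneous $\alpha_i,\beta_i\in S$ with $\deg\alpha_i+\deg\beta_i=2n+2$, the *Koszul factorization* of $\sum\alpha_i\beta_i$ is
$$K(\alpha;\beta)=S\otimes{\textstyle\bigwedge}(\theta_1,\dots,\theta_r),\qquad d=\sum_i\Big(\beta_i\frac{\partial}{\partial\theta_i}+\alpha_i\theta_i\Big),\qquad \deg\theta_i=\deg\beta_i-n-1 .$$
We call $\beta_i$ an *equation* and $\alpha_i$ its *partner*. Exchanging the two basis vectors of one tensor factor *flips* that row:
$$K(\alpha_i;\beta_i)\cong q^{\deg\beta_i-n-1}K(\beta_i;\alpha_i)\langle1\rangle. \tag{F}$$

An edge of color $k$ carries a generic monic polynomial $P=t^k+p_1t^{k-1}+\dots+p_k$, with $\deg t=2$ and $\deg p_i=2i$. We write $|P|=k$ and $\mathbb Q[P]=\mathbb Q[p_1,\dots,p_k]$. An edge of color $0$ carries $1$ and can be erased. An equation between polynomials in $t$ stands for the list of equations between their coefficients.

Let $W(P)$ be the sum of the $(n+1)$-st powers of the roots of $P$, so that $W(AB)=W(A)+W(B)$. For monic $P,P'$ of degree $k$, put $E(P,P')=K(L;\,p-p')$, where
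$$L_i=\frac{W(p'_1,\dots,p'_{i-1},p_i,\dots,p_k)-W(p'_1,\dots,p'_i,p_{i+1},\dots,p_k)}{p_i-p'_i}.$$
The $L_i$ are polynomials, so $P$ and $P'$ may be specialized freely. The potential of $E(P,P')$ is $W(P)-W(P')$.

We specify a web by listing its pieces:

| piece | notation | factorization |
|---|---|---|
| arc | $A\to B$ | $E(B,A)$ |
| merge | $UV\to B$ | $E(B,UV)$ |
| split | $A\to UV$ | $q^{-\lvert U\rvert\lvert V\rvert}E(UV,A)$ |

The factorization $\mathcal C(\Gamma)$ of a web is the tensor product of its pieces over the ring $S$ of all edge variables. It is regarded as a factorization over the ring $R$ of boundary variables. This is Yonezawa's definition [Y1, §3.2]. His variables are $(-1)^ip_i$, which only changes the signs of some $\theta_i$.

### Statement

**Theorem.**

1. **Arcs.** Gluing an arc to an end of a web does not change $\mathcal C$, up to $\simeq$ and renaming that end.

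2. **Associativity.** $\mathcal C(AB\to P,\ PC\to D)\simeq\mathcal C(BC\to Q,\ AQ\to D)$, and likewise with all arrows reversed.

3. **Digon.** If $|U|=a$ and $|V|=b$, then
$$\mathcal C(A\to UV,\ UV\to B)\simeq{a+b\brack a}\,\mathcal C(A\to B).$$

4. **Cyclic digon and circle.** If $|A|=a$, $|Z|=b$ and $a+b\le n$, then
$$\mathcal C(AZ\to P,\ P\to BZ)\simeq{n-a\brack b}\,\mathcal C(A\to B)\langle b\rangle .$$
Moreover $\mathcal C(Z\to Z)\simeq q^{-b(n-b)}J\langle b\rangle\cong{n\brack b}\mathbb Q\langle b\rangle$, where $J$ is the Jacobi algebra of $W(Z)$ with zero differential.

5. **Square.** Let $|X|=1$, $|Y|=l\ge1$, $|B|=m\ge1$ and $|U|=k$, with $0\le k\le m$. Put
$$\Gamma_k=(A\to CV,\ \ XC\to D,\ \ D\to YU,\ \ UV\to B).$$
Then
$$\mathcal C(\Gamma_k)\simeq{m-1\brack k-1}\mathcal C(\Gamma_m)\oplus{m-1\brack k}\mathcal C(\Gamma_0).$$

6. **Cyclic square.** If $|X|=|Y|=|Z|=1$ and $|A|=|B|=|C|=j$, with $1\le j\le n-1$, then
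$$\begin{aligned}&\mathcal C(XC\to P,\ \ P\to ZB,\ \ ZA\to Q,\ \ Q\to YC)\\&\qquad\simeq\ \mathcal C(X\to Y,\ A\to B)\ \oplus\ [n-j-1]\,\mathcal C(A\to YD,\ XD\to B)\langle1\rangle .\end{aligned}$$

In part 5, up to arcs, $\Gamma_m$ is the wide edge $(XA\to D,\ D\to YB)$ and $\Gamma_0$ is the single rung $(A\to CB,\ XC\to Y)$. For $l=1$, the web $\Gamma_0$ is two parallel arcs.

The theorem contains all the relations proved in [Y1]: Propositions 3.5, 3.7, 3.8 and 3.9, and Corollaries 3.6 and 3.10. That paper has part 5 only for $l=1$. Its variable-exclusion theorem is also proved below, as Lemma 2.

### Previous proofs

The numerical relations are due to Murakami, Ohtsuki and Yamada [MOY]. Khovanov and Rozansky [KR] categorified them for colors $1$ and $2$. A recent treatment of that case is [GLM].

Yonezawa [Y1] (see also [Y2]) uses variable exclusion, a normal form for Koszul matrices over quotient rings, and a separate matrix calculation for each square. His proof of part 6 ends with a long divided-difference calculation. He obtains part 5 for $k>1$ by decomposing a larger web in two ways and cancelling summands.

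Wu [W1, W2] independently proved these relations, including part 5 for all $l$. For the squares he constructs explicit morphisms and analyzes their compositions. He also deduces a more general square-switch relation using the Krull–Schmidt property. That relation is not proved in [Y1] and is not treated here.

Becker [B] showed that, for a web *without oriented cycles*, the factorization is the stabilization of the associated module. Relations for such webs can then be imported from the theory of Soergel bimodules. The webs in parts 4 and 6 have oriented cycles, so this theorem does not apply to them.

### What is new

The relations are known, and the contribution is the proof. It has three points.

* One elementary module decomposition, Lemma 5, gives both squares for all the stated colors.
* After flipping rows, the webs with oriented cycles resolve modules of the same form as the acyclic webs. The cyclic digon becomes the ordinary digon for the polynomial part of $t^n/A$.
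* The identity summand of the cyclic square is recognized by one substitution in the potential.

No explicit morphisms for the squares, induction on colors, cancellation of summands, Soergel theory or Grassmannian cohomology is needed.

Passing from factorizations to modules is the idea of Eisenbud [E] and, for webs, of Becker. Section 2 is known in substance, and we prove it in full. Flipping rows is already used in [KR] and [Y1].

Besides basic homological algebra, we use two textbook facts [BH].

* Homogeneous elements $\beta_1,\dots,\beta_r$ of positive degree in a polynomial ring $S$ form a regular sequence, in any order, exactly when $\dim S/(\beta)=\dim S-r$. Their Koszul complex then resolves $S/(\beta)$.
* A bounded-below graded module over a polynomial ring is free if the variables form a regular sequence on it.

In particular, to check regularity we may first use some equations to eliminate one variable each.

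## 2. From factorizations to modules

**Lemma 1.** Let a factorization $F$ have a finite auxiliary grading by free modules. Suppose that $d=\delta+\varepsilon$, where $\delta$ lowers the auxiliary degree by one and $\varepsilon$ does not lower it. If $(F,\delta)$ is exact, then $F$ is contractible.

*Proof.* A bounded exact complex of free modules splits. So $\delta h+h\delta=1$ for some odd homogeneous $h$ of auxiliary degree $+1$. Then $\phi=dh+hd$ is the identity plus a nilpotent operator, hence invertible. It commutes with $d$ because $d^2$ is a scalar. Thus $h\phi^{-1}$ is a contraction. ∎

As for complexes, a morphism with contractible cone is a homotopy equivalence.

**Lemma 2 (exclusion).** Let $R=\mathbb Q[\mathbf x]$ and $S=R[\mathbf y]$. Let $M$ be a factorization over $S$ such that the potential of $M\otimes_SK(\alpha;\beta)$ lies in $R$. If $\beta(0,\mathbf y)$ is a regular sequence in $\mathbb Q[\mathbf y]$, then
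$$M\otimes_SK(\alpha;\beta)\simeq M/(\beta)M\quad\text{over }R.$$

*Proof.* The sequence $(\mathbf x,\beta)$ is regular, hence so is $(\beta,\mathbf x)$. Therefore $\beta$ is regular and $S/(\beta)$ is free over $R$. Killing all $\theta_i$ and $\beta_i$ defines a morphism $M\otimes K\to M/(\beta)M$. Grade its cone by the number of $\theta$'s, with the target in degree $-1$. The degree $-1$ part of the differential is the augmented Koszul complex tensored with the free $S$-module $M$. It is exact, so Lemma 1 applies. ∎

This contains [Y1, Theorem 2.13 and Corollaries 2.14, 2.15]. In that theorem, $\beta$ is a single polynomial containing a monomial in $\mathbf y$ with nonzero constant coefficient, so $\beta(0,\mathbf y)\ne0$. If $\beta$ is a nonzero constant, the same cone argument shows that both sides are contractible.

Say that a factorization $F$ over $R$ **resolves** a graded $R$-module $M$ if:

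* $F=F_0\oplus\dots\oplus F_r$, with $F_i$ of parity $i$;
* $d=d_-+d_+$, with $d_\pm F_i\subset F_{i\pm1}$;
* $(F,d_-)$ is a free resolution of $M$.

This notion respects direct sums and degree shifts. If $\beta$ is regular in $S=R[\mathbf y]$ and $\sum\alpha_i\beta_i\in R$, then $K(\alpha;\beta)$ resolves the $R$-module $S/(\beta)$.

**Lemma 3 (comparison).** Two factorizations of the same potential that resolve isomorphic modules are homotopy equivalent.

*Proof.* Call them $F$ and $F'$. The supercommutator with $d$ is an operator $\partial=\partial_-+\partial_+$ on $\operatorname{Hom}_R(F,F')$. Since the potentials agree, $\partial^2=0$. Thus $\partial_\pm^2=0$ and $\partial_-\partial_+=-\partial_+\partial_-$. The homology of $\partial_-$ in auxiliary degree $i$ is an $\operatorname{Ext}^{-i}$ group, so it vanishes for $i>0$.

Lift the module isomorphism to $f_0$ with $\partial_-f_0=0$. Choose $f_2,f_4,\dots$ successively, of the indicated auxiliary degrees and of $q$-degree zero, so that
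$$\partial_-f_{2i+2}=-\partial_+f_{2i}.$$
This is possible because $\partial_-\partial_+f_{2i}=\partial_+^2f_{2i-2}=0$, where $f_{-2}=0$.

The finite sum $f=\sum f_{2i}$ is a morphism of factorizations. The degree $-1$ part of its cone is the cone of the quasi-isomorphism $f_0$. Apply Lemma 1. ∎

## 3. Splitting a polynomial

For a polynomial $P$ and a ring element $x$, define $P_x$ by division:
$$P=(t-x)P_x+P(x).$$

Let $\Lambda=\mathbb Q\oplus\Lambda_+$ be a positively graded commutative ring, and let $P\in\Lambda[t]$ be homogeneous and monic of degree $m$ in $t$. For $0\le k\le m$, define the *splitting algebra*
$$H_k(P)=\Lambda[U,V]/(UV=P),$$
where $U$ and $V$ are generic monic polynomials of degrees $k$ and $m-k$. Equivalently, it is $\Lambda[U]$ modulo the coefficients of the remainder of $P$ on division by $U$. The next fact is classical.

**Lemma 4.** $H_k(P)$ is free over $\Lambda$ of graded rank $q^{k(m-k)}{m\brack k}$.

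*Proof.* By base change we may take $P$ generic and $\Lambda=\mathbb Q[P]$. Then $H_k(P)=\mathbb Q[U,V]$. The equation $UV=t^m$ forces $U=t^k$ and $V=t^{m-k}$ over a field. So the $m$ nonleading coefficients of $UV$ form a regular sequence, which gives freeness. The rank is the ratio of Hilbert series,
$$\frac{\prod_{i=1}^m(1-q^{2i})}{\prod_{i=1}^k(1-q^{2i})\prod_{i=1}^{m-k}(1-q^{2i})}=q^{k(m-k)}{m\brack k}.\qquad∎$$

**Lemma 5 (the square lemma).** Let $1\le k\le m$, let $x\in\Lambda$ have degree $2$, and let $u\in\Lambda$ be homogeneous. As graded $\Lambda$-modules,
$$\frac{H_k(P)}{(u\,U(x))}\ \cong\ q^{k(m-k)}\left(q^{k-m}{m-1\brack k-1}\frac{\Lambda}{(uP(x))}\ \oplus\ q^{k}{m-1\brack k}\frac{\Lambda}{(u)}\right).$$

*Proof.* Put $H=H_k(P)$ and $\bar H=H/(U(x))$. Imposing $U(x)=0$ means writing $U=(t-x)T$. The equation $(t-x)TV=P$ then says that $P(x)=0$ and $TV=P_x$. So $\bar H$ is the algebra $H_{k-1}(P_x)$ over $\Lambda/(P(x))$. By Lemma 4 it is free over that ring.

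Lift a homogeneous basis of $\bar H$ to elements $e_i\in H$. They are linearly independent modulo $\Lambda_+$, so they extend to a homogeneous $\Lambda$-basis $\{e_i,f_j\}$ of $H$. After subtracting combinations of the $e_i$, we may assume that each $f_j$ maps to zero in $\bar H$. Then
$$U(x)H=\ker(H\to\bar H)=\bigoplus_i\Lambda P(x)e_i\ \oplus\ \bigoplus_j\Lambda f_j .$$
Multiply this equality by $u$. In $H/uU(x)H$, each $e_i$ contributes a copy of $\Lambda/(uP(x))$ and each $f_j$ a copy of $\Lambda/(u)$.

Their degrees are given by Lemma 4, applied to $\bar H$ and $H$, and by Pascal's rule ${m\brack k}=q^{k-m}{m-1\brack k-1}+q^k{m-1\brack k}$. ∎

## 4. Webs without oriented cycles

**Parts 1 and 2.** Suppose a web has a factor $E(P,P')$ or $E(P',P)$, where $P$ is an internal edge and $P'$ is a product of other edges. Lemma 2, with $\mathbf y$ the coefficients of $P$, deletes this factor and substitutes $P'$ for $P$ elsewhere. We call this *contracting* $P$. It works in any web, with or without cycles, and proves part 1.

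In part 2, contracting the internal edge turns both sides into $E(D,ABC)$. With the arrows reversed, both sides become $q^{-|A||B|-|A||C|-|B||C|}E(ABC,D)$. ∎

**Part 3.** The equations $A=UV$ and $B=UV$ eliminate $A$ and $B$, so they are regular. Hence the digon resolves $q^{-ab}H_a(A)$, formed over $\Lambda=R/(A=B)$. By Lemma 4 this module is ${a+b\brack a}\Lambda$. The arc resolves $\Lambda$. Apply Lemma 3. ∎

**Part 5.** Write $X=t-x$. The equations of $\Gamma_k$ are
$$D=YU,\qquad D=XC,\qquad A=CV,\qquad B=UV .$$
The first eliminates $D$. By division, the second then says that $C=(YU)_x$ and $Y(x)U(x)=0$. The last two eliminate $A$ and $B$. One nonzero equation remains in $\mathbb Q[x,Y,U,V]$, so the whole sequence is regular. Thus $\mathcal C(\Gamma_k)$ resolves $q^{-\sigma_k}M_k$, where
$$M_k=H_k(B)/(Y(x)U(x))\quad\text{over }\Lambda=\mathbb Q[x,Y,B],$$
$$\sigma_k=(l+k-1)(m-k)+lk=(l-1)m+k+k(m-k).$$

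In $M_k$ we have $XA=YB$. So $R$ acts on every $M_k$ through the same surjection $R\to\Lambda$, given by $A\mapsto(YB)_x$.

Now $M_m=\Lambda/(Y(x)B(x))$ and $M_0=\Lambda/(Y(x))$, while $\sigma_m=lm$ and $\sigma_0=(l-1)m$. For $k\geq1$, Lemma 5 with $u=Y(x)$ therefore reads
$$q^{-\sigma_k}M_k\cong{m-1\brack k-1}q^{-\sigma_m}M_m\ \oplus\ {m-1\brack k}q^{-\sigma_0}M_0 .$$
Apply Lemma 3. The case $k=0$ is a tautology. ∎

## 5. Webs with an oriented cycle

We need two observations about $E(P,P')$, where $|P|=|P'|=k$. Let $\ell$ be the linear form on polynomials of degree $<k$ defined by $\ell(t^{k-i})=L_i$.

First, we may use any homogeneous basis $G_i$ of those polynomials. A linear change of the $\theta_i$ gives
$$P-P'=\sum\beta_iG_i\quad\Longrightarrow\quad E(P,P')\cong K\big((\ell(G_i))_i;\,(\beta_i)_i\big). \tag{B}$$

Second, let $\operatorname{Res}$ denote the coefficient of $t^{-1}$ in an expansion at $t=\infty$. Expanding $\log(1-\tau/t)$ for each root $\tau$ of $P$ gives $W(P)=-(n+1)\operatorname{Res}\big(t^n\log(P/t^k)\big)$. When $P=P'$, the form $\ell$ is the derivative of $W$. Hence, in any quotient ring where $P=P'$,
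$$\ell(G)=-(n+1)\operatorname{Res}\,(t^nG/P). \tag{D}$$

### Proof of part 4

Contracting $P$ gives $q^{-ab}E(BZ,AZ)$ over $S=\mathbb Q[A,B,Z]$. Apply (B) with the basis
$$Zt^i\quad(0\le i<a),\qquad t^i\quad(0\le i<b).$$
The equations become $A=B$ together with $b$ zeros. The zero belonging to $t^i$ has degree $2(a+b-i)$, and its partner $g_i=\ell(t^i)$ has positive degree.

Flip these $b$ rows. By (F), the web is $q^{e}F\langle b\rangle$, where $F$ has equations $A=B$ and $g_0,\dots,g_{b-1}$, and
$$e=-ab+\sum_{i=0}^{b-1}\big(2(a+b-i)-n-1\big)=-b(n-a-b).$$

Let $A^*$ be the polynomial part of $t^n/A$. It is monic of degree $n-a$. Let $\rho$ be its remainder on division by $Z$. Modulo $A=B$, formula (D) gives
$$-\frac{g_i}{n+1}=\operatorname{Res}\Big(\frac{t^n}{A}\cdot\frac{t^i}{Z}\Big)=\operatorname{Res}\frac{A^*t^i}{Z}=\operatorname{Res}\frac{\rho\,t^i}{Z}.$$
The middle equality holds because $t^n/A-A^*$ and $t^i/Z$ are both $O(t^{-1})$.

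Since $\operatorname{Res}(t^r/Z)$ is $0$ for $0\le r<b-1$ and $1$ for $r=b-1$, these $b$ residues are a unitriangular transform of the coefficients of $\rho$. So the quotient of $S$ by the equations of $F$ is $H_b(A^*)$, formed over $\Lambda=R/(A=B)$.

By Lemma 4 this quotient is $q^{-e}{n-a\brack b}\Lambda$. In particular it has dimension $a=\dim S-(a+b)$, so the equations are regular and $F$ resolves it. Lemma 3 gives the cyclic digon relation.

The circle $E(Z,Z)$ is the case $a=0$. Then $R=\mathbb Q$ and the $g_i$ are the partial derivatives of $W(Z)$, so the quotient is $J$. ∎

### Proof of part 6

Write $X=t-x$, $Y=t-y$, $Z=t-z$, and let $w\in R=\mathbb Q[x,y,A,B]$ be the potential. Contracting $P$ and $Q$ gives
$$q^{-2j}\,E(ZB,XC)\otimes E(YC,ZA).$$

*Step 1: divide.* Division by $X$ and by $Y$ gives
$$\begin{aligned}ZB-XC&=X\cdot\big(ZB_x+B(x)-C\big)+(x-z)B(x),\\ YC-ZA&=Y\cdot\big(C-ZA_y-A(y)\big)+(z-y)A(y).\end{aligned}$$
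By (B), we may take as equations the $2j$ coefficients of the two quotients, together with the two remainders. Let $g$ and $g'$ be the partners of the first and second remainders.

The first quotient eliminates $C$. After division by $Z$, the second quotient gives the $j$ equations
$$s:\qquad B_x=A_y,\qquad B(x)=A(y).$$
The ring $R$ is a polynomial ring on $x,y,A(y),B(x)$ and the nonleading coefficients of $A_y$ and $B_x$. So $s$ eliminates $j$ variables, and
$$\Lambda:=R/(s)=\mathbb Q[x,y,D,u],\qquad A=YD+u,\quad B=XD+u,$$
with $D$ generic monic of degree $j-1$. Modulo all $2j$ equations the ring is $\Lambda[z]$. There $C=ZD+u$, and the two remainders are $(x-z)u$ and $(z-y)u$.

*Step 2: flip one row.* Flip the row of the first remainder, which has degree $2j+2$. By (F), the web is $q^{1-n}F\langle1\rangle$, where the last two equations of $F$, read in $\Lambda[z]$, are $g=g(z)$ and $(z-y)u$.

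The element $g=\ell(1)$ has degree $2(n-j)$. It is a polynomial in the coefficients of $ZB$ and $XC$, so it does not involve $y$. Setting all variables of $\Lambda$ to zero makes $ZB=XC=t^j(t-z)$, and then (D) gives $g=-(n+1)z^{n-j}$. Therefore
$$g(z)=-(n+1)G(z),\qquad G\in\Lambda[t]\text{ monic of degree }n-j .$$
In particular neither $u$ nor $z-y$ divides $g$. So the equations of $F$ are regular.

*Step 3: apply the square lemma.* We have $H_1(G)=\Lambda[z]/(G(z))$ with $U=t-z$. By Lemma 5 with $k=1$, the factorization $F$ resolves
$$\frac{H_1(G)}{(u\,U(y))}\ \cong\ \frac{\Lambda}{(u\,g(y))}\ \oplus\ q^{n-j}[n-j-1]\,\frac{\Lambda}{(u)} . \tag{$*$}$$

*Step 4: identify the summands.* The web $\Delta=(A\to YD,\ XD\to B)$ has the regular equations $A=YD$ and $B=XD$. So $q^{j-1}\mathcal C(\Delta)$ resolves $\Lambda/(u)$.

For the other summand, recall that the potential is the sum of the equations times their partners. In $\Lambda[z]$ this says
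$$w=g\cdot(x-z)u+g'\cdot(z-y)u .$$
Since $w$ does not involve $z$, we may put $z=y$ and obtain
$$w=(x-y)\,u\,g(y)\quad\text{in }\Lambda .$$
Lift $u\,g(y)$ to a homogeneous $v\in R$, and write $w=\sum c_is_i+(x-y)v$ in $R$. Since $z-y$ does not divide $g$, the element $u\,g(y)$ is nonzero in the domain $\Lambda$. Hence
$$F'=K(c,\,x-y;\ s,\,v)$$
is a factorization of $w$ that resolves $\Lambda/(u\,g(y))$.

By (F), $q^{1-n}F'\langle1\rangle\cong K(c,\,v;\ s,\,x-y)$. The latter resolves $\Lambda/(x-y)=R/(x=y,\ A=B)$, and so does the pair of arcs. Lemma 3 gives
$$q^{1-n}F'\langle1\rangle\simeq\mathcal C(X\to Y,\ A\to B).$$

Finally, $(*)$ and Lemma 3 give $F\simeq F'\oplus q^{n-1}[n-j-1]\,\mathcal C(\Delta)$. Applying $q^{1-n}\langle1\rangle$ proves part 6 and completes the proof of the theorem. ∎
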